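\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qb}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Skew planes and Grassmann graphs]{Smith groups and critical groups of the skew planes graph and of the complements of Grassmann graphs}
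\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05E30, 20G05}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\ge6$ we determine the Smith group and the critical group of the graph of skew planes in $\PG(n-1,p)$, and of the complement of the Grassmann graph of planes. The $p$-elementary divisors are given by closed formulae. At primes other than the characteristic we treat subspaces of any dimension over any finite field, by a reduction to small explicit triangular matrices.
\end{abstract}
\maketitle

\section{Introduction}
The cokernel of the adjacency matrix of a graph is its \emph{Smith group}, and the torsion subgroup of the cokernel of its Laplacian is its \emph{critical group}, or sandpile group. Ducey and Sin \cite{DS}, extending \cite{BDS}, found both groups for the Grassmann graph of lines in $\PG(n-1,q)$ and for its complement, the skew lines graph. For subspaces of larger dimension the skew lines graph has two generalizations, the graph of skew subspaces (the $q$-Kneser graph) and the complement of the Grassmann graph. For both, the main difficulty is at the characteristic $p$ of the space.

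The computation at $p$ in \cite{DS} uses two properties of the skew lines graph. It is strongly regular, and modulo $q$ its adjacency matrix factors through the points, where \cite{CSX} applies. For skew planes strong regularity fails, and the second property gives only the elementary divisors smaller than $q$ \cite{BDS}. Over a prime field this is just the $p$-rank, found in \cite{Sin04}. We know of no earlier determination of the other multiplicities; see \cite{Sin13} for a survey.

Our main result, Theorem~\ref{main}, gives all the $p$-elementary divisors of the adjacency and Laplacian matrices of both graphs on the planes of $\PG(n-1,p)$. More precisely, it gives a simultaneous block diagonal form over $\Z_p$, with blocks of order at most three, for all integer matrices in the Bose--Mesner algebra of the planes. At primes $\ell\ne p$, Theorem~\ref{cross} gives such a form for $k$-dimensional subspaces, for all $q$ and $n\ge2k$, with blocks of order at most $k+1$. It is a $q$-analogue of a theorem on subsets due to Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute \cite{subsets}; inclusion matrices of subspaces were treated by Chandler \cite{Ch}. For these two families we do not obtain the $p$-part when $k\ge4$, or when $k=3$ and $q$ is not prime.

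We fix notation in \S\ref{par} and collect results on tilting modules for $\SL_2$ in \S\ref{gen}. In \S\ref{charp} we state the main theorem and reduce it to three invariants of the incidence between lines and planes. These are computed in \S\ref{modp} and \S\ref{modp2}. The primes $\ell\neq p$ are treated in \S\ref{ell}, and an appendix lists some numerical values.

\section{Parameters of the graphs}\label{par}
Let $V$ have dimension $n\ge2k$ over $\F_q$, where $q$ is a power of $p$. We write $\qb ab$ for the $q$-binomial coefficient, $[a]=\qb a1$ and $v_i=\qb ni$. Three graphs have the $k$-spaces of $V$ as vertices: the skew graph $\Gamma$, in which adjacency means zero intersection, the Grassmann graph $\Gamma'$, in which it means intersection of dimension $k-1$, and the complement $\Gamma^c$ of $\Gamma'$. Their adjacency matrices are $A$, $A'$ and $A^c$. Points, lines and planes are subspaces of dimension $1$, $2$ and $3$.

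Let $M_i$ be the module of functions on the $i$-spaces. Let $U:M_i\to M_{i+1}$ be given by the inclusion matrix and let $D$ be its transpose. We use the following standard facts (cf.\ \cite[\S9.3]{BCN}). On $M_i$,
\begin{equation}\label{DU}
DU-UD=[n-i]-[i].
\end{equation}
In characteristic zero $M_i$ is the sum of simple $\GL(V)$-modules $S_j$ of dimension $v_j-v_{j-1}$, for $0\le j\le\min(i,n-i)$, and $UD$ acts on $S_j$ as $q^j[i-j][n-i-j+1]$. The maps $U^{(r)}=U^r/[r]!$ and $D^{(r)}=D^r/[r]!$ are again given by inclusion. On $M_k$, the matrix $N_r=U^{(r)}D^{(r)}$ has entries $\qb{\dim(X\cap X')}{k-r}$. So $N_0=I,N_1,\dots,N_k=J$ form a $\Z$-basis of the integer matrices in the Bose--Mesner algebra, and
\begin{equation}\label{adj}
A'=N_1-[k]I,\qquad A^c=J-I-A',\qquad A=\sum_{i=0}^k(-1)^iq^{\binom i2}N_{k-i}.
\end{equation}

For $k=3$ the eigenvalues of $N_1$ on $S_0,\dots,S_3$ are
\[
\xi_0=[3][n-2],\quad \xi_1=q[2][n-3],\quad \xi_2=q^2[n-4],\quad \xi_3=0.
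\]
Those of $A$ are $q^9\qb{n-3}3$, $-q^6\qb{n-4}2$, $q^4[n-5]$ and $-q^3$. The valency of $\Gamma^c$ is $q^4[3]\qb{n-3}2+q^9\qb{n-3}3$.

\section{General results on modules}\label{gen}
In \S\S\ref{gen}--\ref{modp2} we take $q=p$, $\F=\F_p$ and $m=p-1$. The dimension $n$ may vary unless it is specified. Let $d_j$ be the coefficient of $z^j$ in $(1+z+\dots+z^m)^n$.

A function $V^r\to\F$ is identified with its reduced polynomial. If it has degree at most $N$, its part of degree $N$ is regarded as an element of the polynomial ring modulo the $p$th powers of the variables. Taking this \emph{leading part} commutes with linear substitutions. Recall that $\sum_{t\in\F}t^r$ is $-1$ if $r$ is a positive multiple of $m$, and $0$ otherwise.

\subsection{Points}\label{points}
We need the following facts from \cite{BS}. The scalar-invariant functions on $V$ of degree at most $bm$ are spanned by the characteristic functions of the subspaces of codimension $b$. The quotients of this filtration are the simple modules $L(m^b)$ with highest weight $(m,\dots,m,0,\dots,0)$, of dimension $d_{bm}$. For $b<n$, the kernel of $U^b$ on the $\F$-valued functions on points consists of the scalar-invariant functions of degree at most $bm$ that vanish at $0$.

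\subsection{Truncated polynomials in two vectors}
Let
\[
Q=\F[x_1,\dots,x_n,y_1,\dots,y_n]/(x_i^p,y_i^p).
\]
Write $Q_N$ for its part of degree $N$ and $Q_{i,j}$ for its part of bidegree $(i,j)$. The algebraic group $\SL_2$ acts on $Q$, with $Q_{i,j}$ of weight $i-j$. Put
\[
g(x,y+tx)=\sum_r t^rE^{(r)}g,\qquad g(x+ty,y)=\sum_r t^rF^{(r)}g,
\]
and $E=E^{(1)}$, $F=F^{(1)}$. The $E^{(r)}$ commute with the derivatives $\partial_{y_i}$. For $g\in Q$, or for a function $g$ on $V^2$, define
\[
\rho g=g(y,x)+\sum_{t\in\F}g(x+ty,y).
\]

We recall some properties of the indecomposable tilting modules $T(a)$ of $\SL_2$; see \cite{Do} and \cite[II.E]{Jz}. For $a\le m$ the module $T(a)$ is the simple module of dimension $a+1$. For $a\ge p^r-1$ it is projective over the $r$th Frobenius kernel. The $T(a)$ with $a\ge m$ form a tensor ideal and are projective over $\SL(2,p)$. Among the $T(a)$ with $a<2p^2-2$, only $T(0)$ and $T(2m)$ have nonzero invariants. Those of $T(2m)$ are spanned by $F^mw$, for $w$ a highest weight vector.

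When $n=1$ we have $Q_a\cong T(a)$ for $a\le m$ and $Q_{p+a}\cong T(p-2-a)$ for $0\le a\le p-2$. Taking tensor products, $Q$ is tilting for every $n$.

\begin{lemma}\label{strings}
\begin{enumerate}
\item[(i)] Under $E$, and also under $F$, the space $Q$ is a direct sum of homogeneous Jordan strings. A string of length less than $p$ has weights $-a,\dots,a$ with $a\le p-2$. In particular $\Ker E=\Image E^m$ in all weights outside $[0,p-2]$.
\item[(ii)] For $2s\le N$ let $Q^{\le s}=\sum_{i\le s}\sum_rE^{(r)}Q_{i,N-i}$, a submodule of $Q_N$. If $\tau\in Q_{s,N-s}$, $r\le N-2s$ and $E^{(r)}\tau\in Q^{\le s-1}$, then $\tau\in Q^{\le s-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the facts above. For (ii), $Q_N$ has a Weyl filtration, so $Q^{\le s}/Q^{\le s-1}$ is a direct sum of Weyl modules of highest weight $N-2s$. The image of $\tau$ is a lowest weight vector there.
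\end{proof}

\begin{lemma}\label{kerrho}
Let $0\ne w\in Q_{bm,m}$ with $Ew=0$ and $\rho w=0$. Then $2\le b\le p+1$ and $F^{p+2-b}w=0$.
\end{lemma}
\begin{proof}
As $w$ has degree less than $p$ in $y$, it is a highest weight vector, of weight $(b-1)m$. So $b\geq1$, and $b=1$ would give $\rho w=w$. For $b\ge2$ we have $F^{((b-1)m)}w=w(y,x)$, and the higher divided powers kill $w$. Hence
\begin{equation}\label{rho}
\rho w=-\sum_{i=1}^{b-2}F^{(im)}w,
\end{equation}
and each term vanishes. Note that $im=(i-1)p+(p-i)$.

Suppose $b\ge p+2$. The terms with $1\le i\le p$ show that $\mathfrak m^{p-1}w=0$, where $\mathfrak m$ is the maximal ideal of the truncated polynomial algebra generated by $F$ and $F^{(p)}$. The weight of $w$ is at least $p^2-1$, so $w$ lies in a summand of $Q$ that is free over this algebra. Thus $w\in\mathfrak m^pQ$. This is impossible, as $w$ has degree $p-1$ in $y$.

For $b=2$ the last assertion is $F^p=0$. For $3\le b\le p+1$, apply $E^{((b-3)p)}$ to $F^{((b-2)m)}w=0$. The result is $\binom{(b-3)p+m}{(b-3)p}F^{(p+2-b)}w=0$, and the coefficient is $1$ modulo $p$.
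\end{proof}

\begin{lemma}\label{prolong}
Let $2\le b\le p+1$, $s=p+1-b$ and $r=bm-s=(b-1)p-1$.
\begin{enumerate}
\item[(i)] For $j\ge s$ the following sequence is exact:
\[
0\to Q_{s-1,j+r+1}\xrightarrow{E}Q_{s,j+r}\xrightarrow{E^{(r)}}Q_{bm,j}.
\]
\item[(ii)] Let $\sigma\in Q_{bm,j}$ with $j\ge m$ and $E\sigma=0$. Suppose that $\rho$ kills every $y$-derivative of $\sigma$ of order $j-m$. If $b=2$, assume that $j=m$ or $j>2m$. Then $\sigma\in E^{(r)}Q_{s,j+r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{strings}(i), $E$ is injective in negative weight when the $x$-degree is less than $m$. Also $E^{(r)}E=(r+1)E^{(r+1)}=0$. By Lemma~\ref{strings}(ii) the kernel of $E^{(r)}$ lies in $Q^{\le s-1}$, hence in $\Image E$ because $s<p$.

(ii) For $b=2$ this is Lemma~\ref{strings}(i). Let $b\ge3$ and use induction on $j$.

For $j=m$, Lemmas \ref{kerrho} and \ref{strings}(i) give $\sigma=F^{m-s}w$ with $w$ of $y$-degree $s$. So $\sigma\in Q^{\le s}$, and $\sigma=E^{(r)}\tau+\sigma'$ with $\sigma'\in Q^{\le s-1}$ and $E\sigma'=0$. If $\sigma'\ne0$, take the least $i$ with $\sigma'\in Q^{\le i}$. Modulo $Q^{\le i-1}$ we can write $\sigma'\equiv E^{(bm-i)}\tau'$, and then $(s-i)E^{(bm-i+1)}\tau'\equiv0$. Lemma~\ref{strings}(ii) gives $\tau'\equiv0$, a contradiction.

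For $j>m$ we use the exterior derivative $d$ in the variables $y$, giving $dy_i$ degree one. By the case $n=1$ and the K\"unneth formula, a closed homogeneous $i$-form over $\F[y]/(y_1^p,\dots,y_n^p)$ is exact unless it has degree $ip$. By induction $d\sigma=E^{(r)}\omega$ for a $1$-form $\omega$. Since $j-2\ge s$, part (i) gives $d\omega=E\eta$, and injectivity of $E$ gives $d\eta=0$. The degree of $\eta$ is $j+r+1>2p$, so $\eta=d\zeta$. Likewise $\omega-E\zeta=d\tau$. Then $d(\sigma-E^{(r)}\tau)=0$, so $\sigma=E^{(r)}\tau$.
\end{proof}

\subsection{Multiplicity functors}\label{functors}
For a tilting module $X$ and $0\le a\le p-2$, let $\langle X\rangle_a$ be $\Hom_{\SL_2}(T(a),X)$ modulo the maps that are not split injections. Thus an invariant vector is nonzero in $\langle X\rangle_0$ exactly when some invariant linear form is nonzero on it. We then call it \emph{split}. Put
\[
\cV=\langle Q_{4m}\rangle_0 .
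\]
For $p=2$ this space is spanned by the monomials $x_iy_ix_jy_j$. In the rest of this subsection $p$ is odd.

We regard these spaces as polynomial functors of $W=V^*$; see \cite{Gr,Ku}. Write $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ for the Weyl, Schur and simple functors. The $L(\lambda)$ with $\lambda$ restricted remain simple and distinct as functors on $\F$-spaces. The multilinear part of such a functor is the simple symmetric group module $D^\mu$ for which $\lambda$ is conjugate to the Mullineux image of $\mu$ \cite{FK}. Its weight spaces are the images in $D^\mu$ of the symmetrizers of the Young subgroups.

For the partition $\mu=(\frac{N+a}2,\frac{N-a}2)$ we have $\langle T(1)^{\otimes N}\rangle_a\cong D^\mu$ \cite{Ma}. Let $Z(a,N)$ be the corresponding simple functor, or zero if there is no such partition. These functors belong to the family studied in \cite{MP}. The symmetrizer on $T(1)^{\otimes i}$ projects onto $T(i)$ for $i\le m$, up to a unit. So the weight space of $Z(a,N)$ of weight $(i_1,\dots,i_n)$ is $\langle\bigotimes_l T(i_l)\rangle_a$ if all $i_l\le p-2$, and is zero otherwise. Evaluating $\SL_2$-characters at $e^{\sqrt{-1}\,\theta_j}$, where $\theta_j=\pi j/p$, shows that $\nu(a,N)=\dim Z(a,N)$ is the coefficient of $z^N$ in
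\begin{equation}\label{nu}
\frac2p\sum_{j=1}^{p-1}\sin\theta_j\,\sin((a+1)\theta_j)
\left(\frac{1-(-1)^jz^p}{1-2z\cos\theta_j+z^2}\right)^n .
\end{equation}

\begin{lemma}\label{mult}
We have $\langle Q_N\rangle_a\cong\bigoplus_j(\Lambda^jW)^{(1)}\otimes Z(a(j),N-jp)$. Here $(1)$ is the Frobenius twist, $a(j)=a$ for even $j$ and $a(j)=p-2-a$ for odd $j$.
\end{lemma}
\begin{proof}
Modulo the tensor ideal, $T(p-2)\otimes T(a)\cong T(p-2-a)$. So the description of $Q$ for $n=1$ shows that both sides have the same character. By Steinberg's tensor product theorem the nonzero summands on the right are distinct simple polynomial functors. The left side is contravariantly self-dual, since $Q_N$ is. Being multiplicity-free, it is semisimple.
\end{proof}

On $\F$-spaces the twist can be ignored. Since $(p-2,p-2)$ is a $p$-core, $\cV=\cV_0\oplus\cV_1\oplus\cV_2$, where
\[
\cV_0=Z(0,4m),\quad \cV_1=W\otimes Z(p-2,3p-4),\quad \cV_2=\Lambda^2W\otimes\nabla(p-2,p-2).
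\]
All weights of these untwisted functors have entries at most $m$, so their subfunctors on $\F$-spaces are polynomial subfunctors. Put
\begin{gather*}
Z_1=L(p-2,p-2,1,1),\qquad Z_2=L(p-2,p-3,1,1,1),\\
Z_3=Z(p-3,3m),\qquad Z_4=Z(0,4m),
\end{gather*}
omitting $Z_2$ when $p=3$. The decomposition numbers of the block of weight one with core $(p-2)$ form a chain, by the Jantzen sum formula \cite[II.8.19]{Jz}. So $\nabla(m,m)$ has composition factors $L(m,m)$ and $Z_1$, and $\nabla(p-2,p-2,1,1)$ has composition factors $Z_1$ and $Z_2$. The multilinear parts of $Z_2$ and $Z_3$ are $D^{(p-2,p-2,1,1)}$ and $D^{(2p-3,p)}$.

\section{The $p$-elementary divisors}\label{charp}
Let $q=p$, $k=3$ and $n\ge6$, and take coefficients in $\Z_p$. A bar denotes reduction modulo $p$. Let $s_\lambda=\dim\nabla(\lambda)$, given by Weyl's formula for $\GL_n$. With $\nu$ as in \eqref{nu}, set $\varepsilon=0$ for $p=2$ and
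\[
\varepsilon=\nu(0,4m)+\nu(p-3,3m)+s_{(p-2,p-2,1,1)}\qquad\text{for odd }p.
\]
Let $h(r)=\binom{n+r-1}{n-1}^2-\binom{n+r-2}{n-1}^2$, and let $r_0$ be the least nonnegative residue of $2-n$ modulo $p$. Define
\begin{align*}
\kappa_1&=[n]\binom{n+p-3}{p-1}-\sum_{b=2}^{p+1}\bigl(d_{p+1-b}d_{pb-2}-d_{p-b}d_{pb-1}\bigr)+\varepsilon,\\
\kappa_2&=d_md_{3m}-2d_{m-1}d_{3m+1}+d_{m-2}d_{3m+2}+2s_{(m,m)}-d_{2m},\\
\gamma&=\begin{cases}h(m)&\text{if }r_0=m,\\ h(m)-h(r_0)&\text{otherwise.}\end{cases}
\end{align*}
Finally, let $c=[n]-1-2d_m-2d_{2m}$ and
\begin{align*}
a_0&=v_2-2\kappa_1+\gamma-1-2d_{2m}-2c,& a_1&=2(\kappa_1-\kappa_2-d_m-\gamma),\\
a_2&=2(\kappa_2-d_{2m})+\gamma,& a_3&=v_3-v_2-c-a_0-a_1.
\end{align*}
Let $C_j$ be the upper bidiagonal matrix with diagonal $\xi_1,\dots,\xi_j$ and superdiagonal entries $1$.

\begin{theorem}\label{main}
For every prime $p$ and every $n\geq6$, the matrix $N_1$ on the planes of $\PG(n-1,p)$ is similar over $\Z_p$ to the direct sum of the blocks in the following table. The last two columns give the $p$-elementary divisors of $A$ and $A^c$ on each block.
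\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{block}&\text{multiplicity}&A&A^c\\ \hline
(\xi_0)&1&p^9&p^4\\
C_1&2d_m&p^6&p^2\\
C_2&2d_{2m}&p^3,\ p^7&1,\ p^3\\
C_3&c&1,\ p^5,\ p^8&1,\ 1,\ p^4\\
\left(\begin{smallmatrix}0&1\\0&\xi_2\end{smallmatrix}\right)&a_0&p,\ p^6&1,\ p^2\\
\left(\begin{smallmatrix}0&p\\0&\xi_2\end{smallmatrix}\right)&a_1&p^2,\ p^5&p,\ p\\
(\xi_2)&a_2&p^4&p\\
(0)&a_3&p^3&p
\end{array}
\]
The nonzero $p$-elementary divisors of the Laplacians of $\Gamma$ and $\Gamma^c$ are obtained by deleting the first row.
\end{theorem}

By \eqref{DU} each $N_r$ is a polynomial in $N_1$ over $\Z_p$, so the same blocks serve for every integer matrix in the Bose--Mesner algebra.

For $i=1,2$ let $K_i\subseteq\overline M_2$ be the reduction of $\{f\in M_2\mid Uf\in p^iM_3\}$. Its dimension is the number of elementary divisors of $U:M_2\to M_3$ that are divisible by $p^i$. The next proposition is proved in \S\ref{modp} and \S\ref{modp2}.

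\begin{proposition}\label{three}
We have $\dim K_1=\kappa_1$ and $\dim K_2=\kappa_2$. The standard bilinear form of $\overline M_2$ has rank $\gamma$ on $K_1$.
\end{proposition}

We now deduce Theorem~\ref{main} from it.

\subsection{The blocks coming from points}
Write $M_i=\Z_p\mathbf 1\oplus Y_i$, where $Y_i$ consists of the functions with sum zero. Then $Y_0=Y_n=0$. Let $\Lambda$ be the $\Z_p$-algebra of operators on $Y=\bigoplus_i Y_i$ generated by $U$, $D$ and the projections $\epsilon_i$ onto the $Y_i$.

\begin{lemma}\label{split}
As a $\Lambda$-module, $Y\cong\bigoplus_{s=1}^{n-1}(\Lambda\epsilon_s)^{d_{sm}}\oplus Y'$, where $Y'_1=0$.
\end{lemma}
\begin{proof}
By \eqref{DU}, $U$ and $D$ commute modulo $p\Lambda$. So $\Lambda/p\Lambda$ is a quotient of the preprojective algebra $\Pi$ of type $A_{n-1}$. This algebra is self-injective, $\dim\epsilon_i\Pi\epsilon_s=\min(i,s,n-i,n-s)$, and the socle of $\Pi\epsilon_s$ is spanned by $U^{n-s-1}D^{s-1}\epsilon_s$ (see \cite{BBK}). The eigenvalues of $UD$ on the $S_j$ are distinct, so $\epsilon_i\Lambda\epsilon_s$ has at least this rank. Hence $\Lambda/p\Lambda=\Pi$.

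By \S\ref{points}, $U^{n-s-1}D^{s-1}$ has rank $d_{(n-s)m}=d_{sm}$ on $\overline Y_s$. For each $s$ choose that many vectors of $Y_s$ whose images are independent modulo $p$. They define a map $\bigoplus_s(\Lambda\epsilon_s)^{d_{sm}}\to Y$. Its reduction is injective on the socle, hence injective, so its cokernel $Y'$ is $\Z_p$-free. The reduction of $\Ext^1_\Lambda(Y',\Lambda)$ embeds in $\Ext^1_\Pi(\overline{Y'},\Pi)=0$, so the map splits. Finally $\sum_s d_{sm}=[n]-1$ is the rank of $Y_1$, so $Y_1'=0$.
\end{proof}

The module $\epsilon_3\Lambda\epsilon_s$ is cyclic over $\Z_p[N_1]$, generated by the shortest path from $s$ to $3$. So it affords $C_j$ with $j=\min(3,s,n-s)$. Together with $\mathbf 1$, this gives the first four rows of the table.

\subsection{The remaining blocks}
Consider $U:\epsilon_2\Lambda\epsilon_s\to\epsilon_3\Lambda\epsilon_s$. It is onto for $s\le2$, and its image is $N_1\epsilon_3\Lambda\epsilon_s$ for $s\ge3$. Thus its only nonunit elementary divisors are one $p^3$ for $s=n-2$ and one $p$ for $s=n-1$. In the same way $D$, in the other direction, has one $p^3$ for $s=2$ and one $p$ for $s=1$. Since $D$ is the transpose of $U$, the maps $U:Y_2'\to Y_3'$ and $D:Y_3'\to Y_2'$ have the same elementary divisors.

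On $Y_2'$ we have $DU=\xi_2$, by \eqref{DU}. So these elementary divisors divide $p^2$. By Proposition~\ref{three}, $p^2$ and $p$ have multiplicities
\[
\alpha=\kappa_2-d_{2m},\qquad \beta=\kappa_1-\kappa_2-d_m .
\]
On $Y_3'$ we have $N_1(N_1-\xi_2)=0$. Extending a basis of the kernel puts $N_1$ in the form $\left(\begin{smallmatrix}0&X\\0&\xi_2I\end{smallmatrix}\right)$. We can diagonalize $X$, and conjugate away its entries divisible by $\xi_2$. So $N_1$ is a sum of blocks of the last four types. Call their multiplicities $a_0',\dots,a_3'$.

The product of the nonzero elementary divisors of $UD$ on $Y'_3$ is the product of those of $U$ and $D$, since $U$ is injective and $D$ has full rank. Hence
\[
a_1'+2a_2'=2(2\alpha+\beta).
\]
The rank of $Y_2'$ gives
\[
a_0'+a_1'+a_2'=v_2-1-2d_m-4d_{2m}-2c.
\]
The image of $\overline D$ in $\overline M_2$ is $K_1^\perp$, and $\dim(K_1\cap K_1^\perp)=\kappa_1-\gamma$. So the $p$-rank of $N_1$ is
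\[
v_2-2\kappa_1+\gamma=1+2d_{2m}+2c+a_0'.
\]
These three equations, with the nullity $v_3-v_2$ of $N_1$, give $a_i'=a_i$ for all $i$.

\subsection{Skew planes}
On $Y_3$, equations \eqref{DU} and \eqref{adj} give
\[
A=-N_1(N_1-\xi_2)/[2]^2+pN_1-p^3.
\]
This is $pN_1-p^3$ on the last four types of block, where the table can be read off. On $C_j$, the entries of $A$ and of $A^{-1}$ are divided differences of their eigenvalues at the nodes $\xi_1,\dots,\xi_j$. The eigenvalues of $A$ have valuations $6,4,3$. On $C_2$ the entry above the diagonal has valuation $3$, which gives $p^3,p^7$. On $C_3$ the corner entry of $A$ is a unit, the determinant has valuation $13$, and the least valuation of an entry of $A^{-1}$ is $-8$, attained in the corner. This gives $1,p^5,p^8$.

The Laplacian kills $\mathbf 1$ and is congruent to $-A$ modulo $p^9$. So it has the same elementary divisors as $A$ on $Y_3$.

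\subsection{The complement of the Grassmann graph}
On $Y_3$ we have $A^c=p[2]-N_1$, with eigenvalues of valuations $2,1,1$ on $S_1,S_2,S_3$. A block with superdiagonal entries $1$ has cyclic cokernel. On the last three types of block, $A^c$ is $p$ times an invertible matrix. The valency is divisible by $p^4$, so the same arguments apply to the Laplacian. This proves Theorem~\ref{main}.\qed

\section{Lines and planes, modulo $p$}\label{modp}
Let $\cP$ be the space of functions $V^2\to\F$. A subscript ${\le N}$ will indicate a bound on the degree. The group $H=\GL(2,p)$ acts on $\cP$, and an element of $\cP^H$ is a function of the span of $(x,y)$. We identify $\overline M_2$ with the elements of $\cP^H$ that vanish on dependent pairs. For $f\in\cP^H$, summing over the $2$-spaces of $\F^3$ gives the $\GL(3,p)$-invariant function
\begin{equation}\label{Ut}
\widetilde Uf(x,y,z)=f(y,z)+\sum_tf(x+ty,z)+\sum_{s,t}f(x+sz,y+tz).
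\end{equation}
Let $\cK=\Ker\widetilde U$. On separating the triples by rank, we see that $\cK$ is the direct sum of $K_1$ and the kernel of $U$ on $\overline M_1$. Thus
\begin{equation}\label{dimK}
\dim\cK=\dim K_1+d_m,
\end{equation}
and $f(x,0)$ has degree at most $m$ for $f\in\cK$.

\subsection{Reduction to degree $4m$}
Let $H_0$ be the group of substitutions $(x,y)\mapsto(ax,by+tx)$ in $H$. Let $\cS$ be the space of $H_0$-invariant functions that are homogeneous of degree $m$ in $y$. Such a function assigns a form of degree $m$ on $V/\langle x\rangle$ to each subspace $\langle x\rangle$, so
\begin{equation}\label{dimS}
\dim\cS=[n]\binom{n+p-3}{p-1}+d_m.
\end{equation}
A form of degree $m$ sums to zero over a projective line. Hence $\rho\cS\subseteq\cK$. Define
\[
\Sigma g(x,y,z)=\sum_tg(z,y+tx)+\sum_{s,t}g(x+sz,y+tz),
\]
and let $\cN$ be the space of $H_0$-invariant functions with $\Sigma g=0$. We have
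\begin{equation}\label{Sigma}
\Sigma f=\widetilde Uf-f(x,z)\quad(f\in\cP^H),\qquad \Sigma g=-(\rho g)(x,z)\quad(g\in\cS).
\end{equation}

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(i)] If $w\in Q_{bm,m}$, $b\ge2$ and $Ew=0$, then $w$ is the leading part of an element of $\cS$. If also $\rho w=0$, this element can be chosen in $\Ker\rho$.
\item[(ii)] Let $N>4m$. If $g\in Q_N$ is $H_0$-invariant and $\Sigma g$ does not involve $y$, then $g$ is the leading part of an element of $\cN+\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), write $w=E^m\tau$ by Lemma~\ref{strings}(i), and lift $\tau$ to the polynomial ring. There $E^m\tau$ is still killed by $E$, so it defines an element of $\cS$.

Next take $b,s,r$ as in Lemma~\ref{prolong}. Let $\tau$ be a polynomial of bidegree $(s,j+r)$, where $j$ is a positive multiple of $m$. Then $\tau'=E^{(b-2)}\tau$ has degree $m$ in $x$. Put
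\[
g_\tau=\sum_t\tau'(x,y+tx)=-\sum_{i\ge1}\binom{im+b-2}{b-2}E^{(im+b-2)}\tau.
\]
This function is $H_0$-invariant. Also $\Sigma g_\tau$ is a sum of expressions $\tau'(z,y')+\sum_t\tau'(x+tz,y')$, each of which is zero. So $g_\tau\in\cN$. By Lucas's theorem the binomial coefficient vanishes for $i\le b-2$ and not for $i=b-1$. Thus $g_\tau$ is a nonzero multiple of $E^{(r)}\tau$ plus terms of smaller degree in $y$.

For $j=m$ the remaining term does not involve $y$, and is killed by $\Sigma$. Then \eqref{Sigma} gives $E^{(r)}\tau\in\cS\cap\Ker\rho$. With Lemmas \ref{kerrho} and \ref{prolong}, this proves (i).

For (ii), let $\sigma\in Q_{bm,j}$ be the component of $g$ of largest $y$-degree, and use induction on $j$. Invariance gives $m\mid j$ and $E\sigma=0$. If $j=0$, then $\sigma$ lifts to $\cN$. If $j=m$, we use (i). Suppose $j\ge2m$. For $|\alpha|=j-m$, the coefficient of $y^\alpha/\alpha!$ in $\Sigma g$ is $-\rho(\partial_y^\alpha\sigma)(x,z)$, so this is zero. As $N>4m$, Lemmas \ref{kerrho} and \ref{prolong} give $\sigma=E^{(r)}\tau$. Subtracting a multiple of the leading part of $g_\tau$ lowers $j$ and preserves the hypotheses.
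\end{proof}

By Lemmas \ref{kerrho}, \ref{prolong} and \ref{lift}(i), counting leading parts gives
\begin{equation}\label{dimker}
\dim(\cS\cap\Ker\rho)=\sum_{b=2}^{p+1}\bigl(d_{p+1-b}d_{pb-2}-d_{p-b}d_{pb-1}\bigr).
\end{equation}

\begin{lemma}\label{low}
We have $\cK=\rho\cS+\cK_{\le4m}$ and $\cK_{\le3m}=\cK_{\le2m}\subseteq\rho\cS$. The elements of $\cK_{\le4m}$ have degree at most $2m$ in each of $x$ and $y$.
\end{lemma}
\begin{proof}
Let $f\in\cK$. By \eqref{Sigma} and repeated use of Lemma~\ref{lift}(ii), we have $f\in\cN+g+g'$ with $g\in\cS$ and $\deg g'\le4m$. Then $f(x,z)=-\Sigma f=(\rho g)(x,z)-\Sigma g'$, which proves the first assertion.

Now apply \eqref{Ut} to the leading part of $f$. The last sum has only terms of $z$-degree at least $2m$. The operator $g(x)\mapsto g(y)+\sum_tg(x+ty)$ is the identity on constants, and equals $-\sum_{i=1}^{b-1}F^{(im)}$ on $Q_{bm,0}$ for $b\ge1$. So it is injective unless $b=1$. Therefore a component of the leading part with $y$-degree at most $m$ has $x$-degree $m$. By symmetry, every component either has bidegree $(m,m)$ or has both degrees at least $2m$. Since $f(x,0)$ has degree at most $m$, the statements about degrees follow.

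Finally, if $\deg f\le2m$ then $f-f(x,0)\in\cS$. Its image under $\rho$ is $f-\widetilde Uf(x,y,0)=f$.
\end{proof}

Let $\cF$ consist of the $f\in\cP^H_{\le4m}$ whose part $f^*$ of degree $4m$ has bidegree $(2m,2m)$. Being bihomogeneous and $H$-invariant, $f^*$ is $\SL_2$-invariant. Its class defines a natural transformation $\pi:\cF\to\cV$. Put $\cB=\pi(\cK_{\le4m})$.

By \eqref{rho} and the description of the invariants of the $T(a)$, the nonsplit invariants in $Q_{4m}$ form the space
\[
R=\rho(Q_{3m,m}\cap\Ker E)=\rho E^mQ_{2m,2m}.
\]
By Lemma~\ref{strings}(i), $E$ maps $Q_{3m,m}$ onto $Q_{3m+1,m-1}$. The kernel of $\rho$ on $Q_{3m,m}\cap\Ker E$ has dimension equal to the term $b=3$ of \eqref{dimker}. Hence
\begin{equation}\label{dimR}
\dim R=d_md_{3m}-2d_{m-1}d_{3m+1}+d_{m-2}d_{3m+2}.
\end{equation}
Lemma~\ref{lift}(i) shows that $(\rho\cS)_{\le4m}=\rho(\cS_{\le4m})$, and that the parts of degree $4m$ of these functions form exactly $R$. With Lemma~\ref{low} we obtain
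\begin{equation}\label{KB}
\cK/\rho\cS\cong\cB.
\end{equation}

\subsection{The functor $\cB$}
\begin{lemma}\label{upper}
If $p=2$ then $\cB=0$. For odd $p$, the projections of $\cB$ to $\cV_0$, $\cV_1$ and $\cV_2$ embed in $Z_4$, $Z_3$ and $\nabla(p-2,p-2,1,1)$ respectively.
\end{lemma}
\begin{proof}
Let $f\in\cK_{\le4m}$. In \eqref{Ut} let $z$ be the first basis vector, and let $x,y$ have first coordinate zero. The last sum is then the coefficient of $x_1^my_1^m$ in $f$. It equals $-\rho g$, where $g(x)=f(x,z)$ has degree at most $2m$. Its part of degree $2m$ therefore lies in $\Image F^m$, and is not split. The same holds for every coordinate. This settles $p=2$. For odd $p$ it shows that no weight of the projection $\cB_j$ of $\cB$ to the untwisted functor $\cV_j$ has an entry equal to $m$.

By Pieri's rule, $\cV_2$ has a filtration with quotients $\nabla(m,m)$, $\nabla(m,p-2,1)$ and $\nabla(p-2,p-2,1,1)$. A nonzero subfunctor of $\nabla(\lambda)$ has the weight $\lambda$. So $\cB_2$ embeds in the last quotient.

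The multilinear part of $\cV_1$ is induced from $D^{(2p-3,p-1)}$. Its composition factors $D^\mu$ therefore have $\mu\trianglerighteq(2p-3,p-1,1)$. Suppose that $\mu$ has $r$ rows and a $p$-rim of length $e$. Its Mullineux image has $e-r$ rows if $p\mid e$, and $e-r+1$ otherwise \cite{FK}. If $\mu_1\ge2p-2$, the $p$-rim has $p$ nodes in the first row, so $e\ge p+r-1$. If $\mu=(2p-3,p-1,1)$, then $e=p+1$ and $r=3$. In both cases the highest weight of the corresponding functor has first entry at least $m$. Only $\mu=(2p-3,p)$ remains.

So all composition factors of $\cB_1$ are $Z_3$. As simple polynomial functors have no self-extensions, $\cB_1$ is a direct sum of copies of $Z_3$. The restriction of $D^{(2p-3,p)}$ contains $D^{(2p-3,p-1)}$ once, because $T(p-2)$ occurs once in $T(p-3)\otimes T(1)$. By Frobenius reciprocity there is at most one copy.
\end{proof}

\begin{lemma}\label{lower}
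We have $\dim\cB=\varepsilon$.
\end{lemma}
\begin{proof}
We may take $p$ odd, and must show that each $Z_i$ is a composition factor of $\cB$. For $Z_1$ this follows from Lemma~\ref{five} below, whose proof does not use the present lemma. Each of $Z_2$ and $Z_4$ occurs in $\cV$. The functor $Z_3$ occurs twice, by Kleshchev's branching rule \cite[Theorem 11.2.8]{Kl}: the nodes $(2,p)$ and $(3,1)$ are both conormal of residue $-2$ for $(2p-3,p-1)$. We bound the multiplicities of these functors in $\cV/\pi\cF$ and in $\pi\cF/\cB$.

By the long exact sequence, $\cV/\pi\cF$ is a subquotient of $H^1(H,\cP_{<4m})$. For $a\le p-2$, the group $H^1(\SL(2,p),T(a))$ is $\F$ if $a=p-3$ and zero otherwise. The centre of $H$ removes the degrees not divisible by $m$. So the multiplicities are bounded by those in $\bigoplus_{b\le3}\langle Q_{bm}\rangle_{p-3}$. By Lemma~\ref{mult}, the untwisted summands here have degree at most $3m$, and the only one of degree $3m$ is $Z_3$. Those of degree $2m$ are $Z(p-3,2m)$ and $W\otimes Z(1,2p-3)$. Their multilinear parts involve only modules $D^\mu$ with at most three rows. Hence $Z_3$ occurs at most once in $\cV/\pi\cF$, and $Z_2$ and $Z_4$ do not occur.

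The functor $\pi\cF/\cB$ is a quotient of $\widetilde U\cF$. Let $f\in\cF$. Every term of $\widetilde Uf^*$ has degree at least $2m$ in $z$, and by symmetry in $x$ and $y$ as well. So $\widetilde Uf^*=0$ and $\deg\widetilde Uf\le3m$. The functions $\widetilde Uf(x,y,0)=\rho(f(x,0))$ form a functor whose composition factors are among the $L(m^b)$.

If $\widetilde Uf(x,y,0)=0$, then by symmetry $\widetilde Uf$ is homogeneous of degree $m$ in each of $x,y,z$. Its first polarizations vanish as functions. They then vanish as polynomials, since a nonzero form of degree at most $p$ cannot vanish on $V$. So $\widetilde Uf$ is $\SL_3$-invariant, that is, it lies in $\nabla(m,m,m)$. The composition factors of this functor are restricted of degree $3m$, which excludes $Z_2$ and $Z_4$. The last Jucys--Murphy element acts on its multilinear part, the Specht module $S^{(m,m,m)}$, as the scalar $-4$. On $D^{(2p-3,p)}$ it has the eigenvalue $-2$. This excludes $Z_3$.
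\end{proof}

Equations \eqref{dimK}, \eqref{dimS}, \eqref{dimker} and \eqref{KB} now give $\dim K_1=\kappa_1$.

\subsection{The bilinear form on $K_1$}
For a point $P$ in a hyperplane $X$, let $\chi_{P,X}$ be the characteristic function of the lines through $P$ that are not in $X$. The $m$th powers of linear forms span the forms of degree $m$. So the $\chi_{P,X}$ span the restriction of $\rho\cS$ to lines.

Let $n\ge6$ and $f,f'\in\cK_{\le4m}$. The product $\langle f,\chi_{P,X}\rangle$ is the sum of a polynomial of degree at most $2m$ over an affine space of dimension $n-2$, so it is zero. For $x\neq 0$, the sum of $ff'(x,y)$ over $y\in V/\langle x\rangle$ is zero, because $4m<(n-1)m$. Hence the sum of $ff'$ over the lines through $\langle x\rangle$ is $ff'(x,0)$. This function of $x$ has degree at most $2m$ and vanishes at $0$. Summing over the points gives $\langle f,f'\rangle=0$.

By Lemma~\ref{low}, the rank of the form on $K_1$ is therefore the rank of the Gram matrix of the $\chi_{P,X}$. Modulo $p$, the product $\langle\chi_{P,X},\chi_{P',X'}\rangle$ is $1$ if $P\not\subseteq X'$ and $P'\not\subseteq X$, and $0$ otherwise. This is the oppositeness matrix of point-hyperplane flags. By \cite[Theorem 4.1]{Sin12}, its rank is the dimension of the simple $\SL_n$-module of highest weight $m(\omega_1+\omega_{n-1})$. By \cite[Theorem 1.3]{AS}, this dimension is $\gamma$.

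\section{Lines and planes, modulo $p^2$}\label{modp2}
An element $f\in K_2$ lifts to an $H$-invariant function $\hat f:V^2\to\Z/p^2$ that vanishes on dependent pairs and has $\widetilde U\hat f=0$. (On a triple of rank two, $\widetilde U\hat f$ is $p^2$ times a value of $\hat f$.) These conditions are preserved by pullback along linear maps, so $K_2$ is a subfunctor of $\cK$.

\begin{lemma}\label{K2low}
We have $K_2\subseteq\cK_{\le4m}$ and $\dim(K_2\cap\Ker\pi)=s_{(m,m)}+\dim R$.
\end{lemma}
\begin{proof}
First let $n=5$, and let $P$ be a point in a hyperplane $X$. Let $g$ be the characteristic function of the planes not in $X$, and $g'$ that of those among them that contain $P$. Counting planes on a line gives
\[
D([3]g'-g)\equiv p\chi_{P,X}\pmod{p^2}.
\]
So $K_2$ is orthogonal to $\chi_{P,X}$. For any $V$ and $f\in K_2$, pulling back to $\F^5$ now shows that $\sum_{t\in\F^3}f(x,y+\sum t_iz_i)=0$ for all $x,y,z_1,z_2,z_3$. Taking $y=0$ and using \S\ref{points}, we find that $f$ has degree at most $2m$ in its second argument. By symmetry $\deg f\le4m$.

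By Lemma~\ref{low}, an element of $K_2$ of degree less than $4m$ is homogeneous of bidegree $(m,m)$. As in the proof of Lemma~\ref{lower}, it lies in $\nabla(m,m)$. This space is spanned by the powers $\omega^m$ of alternating forms. These lie in $K_2$, since $\omega$ is nonzero on either $0$ or $p^2$ lines of a plane.

It remains to realize every element of $R$ as a leading part. Let $X,X'$ be subspaces of codimension $2$, and let $\tau$ be the characteristic function of $X\times X'$. Let $f_i\in M_i$ count the pairs in $X\times X'$ that span a given $i$-space, and put $f=f_2+Uf_1/[2]+1/[3]$. On a plane $X''$ the value of $Uf$ is $|X\cap X''|\,|X'\cap X''|\equiv0\pmod{p^2}$. So $\overline f\in K_2$. As an element of $\cP^H$,
\[
\overline f=\rho\Bigl(\sum_t\tau(x,y+tx)+\sum_{s,t}\tau(sx,tx)\Bigr).
\]
Its leading part is $-\rho E^{(m)}\tau^*$, where $\tau^*$ is that of $\tau$, because the terms $E^{(2m)}\tau^*$ cancel. The $\tau^*$ span $Q_{2m,2m}$ by \S\ref{points}.
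\end{proof}

\begin{lemma}\label{five}
For odd $p$, the functor $Z_1$ is a composition factor of $\pi K_2$. For $p\ge5$, neither $Z_2$ nor $Z_3$ is.
\end{lemma}
\begin{proof}
Let $\mathcal I\subseteq\cF$ be the subfunctor generated by the characteristic function of $(0,0)$ for $V=\F^2$. It is spanned by the characteristic functions of the sets $X\times X$, with $X$ of codimension at most $2$. The generator has leading part $(x_1y_1x_2y_2)^m$, which gives a highest weight vector of $\cV_2$. As $\cV_2$ has a Weyl filtration, $\pi\mathcal I\cong\Delta(m,m)$. Its composition factors are $L(m,m)$ and $Z_1$.

Now take $n=5$. Each functor $Z$ named in the lemma is nonzero there; for $Z_3$ use the weight $(p-2,p-2,p-2,2,1)$. These functors and the $L(m^b)$ with $b\le4$ give distinct simple $\GL(5,p)$-modules, as their highest weights are restricted and of degree less than $5m$. Let $\epsilon\in\Z_p\GL(5,p)$ be a primitive idempotent belonging to $Z$. Then $\epsilon M_0=\epsilon M_1=0$, so $DU=p^2$ on $\epsilon M_2$.

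Since $n=5$, the map $U:M_2\to M_3$ is rationally invertible. Hence $f\in\epsilon M_2$ satisfies $Uf\in p^2M_3$ if and only if $f\in D(\epsilon M_3)$. Restriction to lines identifies $\epsilon\cP^H$ with $\epsilon\overline M_2$, and $\epsilon\mathcal I$ with $\epsilon\Image\overline D$. Thus $\epsilon K_2=\epsilon\mathcal I$, and $Z$ has the same multiplicity in $\pi K_2$ as in $\pi\mathcal I$.
\end{proof}

\begin{lemma}\label{carry}
For odd $p$ we have $\pi K_2\cong Z_1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{upper} and \ref{five}, we must exclude $Z_4$, and also $Z_3$ when $p=3$. Let $u$ be the substitution $y\mapsto y+x$, and let $\Phi_i=((x_i+y_i)^p-x_i^p-y_i^p)/p$. We claim that for $f\in K_2$,
\begin{equation}\label{obs}
\sum_i\Phi_i\,\partial_{y_i}f^*\in(u-1)Q_{5m}.
\end{equation}

Functions with values in $\Z/p^2$ are reduced polynomials in the Teichm\"uller lifts of the coordinates. Write $\hat f=g_0+pg_1$, where $g_0$ is obtained by lifting the coefficients of $f$. Modulo $p^2$, the Teichm\"uller lift of a linear form is a linear form plus $p$ times a form of degree $p$. So a linear substitution takes $g_0$ to a polynomial of degree at most $5m$.

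The function $\hat f$ is $H_0$-invariant, and $\Sigma\hat f=-\hat f(x,z)$ does not involve $y$. If $\deg g_1>5m$, it follows that the leading part of $g_1$ satisfies the hypotheses of Lemma~\ref{lift}(ii). Subtracting elements of $p(\cN+\cS)$ from $\hat f$ preserves the two properties just used, so we may assume $\deg g_1\le5m$. The Teichm\"uller lift of $x_i+y_i$ is $x_i+y_i+p\Phi_i$, and $\partial_{y_i}f^*$ is fixed by $u$. The part of degree $5m$ of the equation $(u-1)\hat f=0$ now gives \eqref{obs}.

Let $\Theta\cong T(p-2)$ be the part of degree $p$ in the truncated ring in one pair of variables. The element $\Phi$ generates $\Theta$ as an $\F[u]$-module, and $\Theta\cong\F[u]/(u-1)^m$.

Suppose that $Z_4$ occurs, and take $n=4m$. For some $f\in K_2$, the multilinear component of $f^*$ is a split invariant in $T(1)\otimes T(1)^{\otimes(4m-1)}$. So some $\SL_2$-map from the second factor to $T(1)=\langle x',y'\rangle$ sends it to $x_1y'-y_1x'$. Apply this map to the component of \eqref{obs} of multidegree $(p,1,\dots,1)$. We get $\Phi\otimes x'\in(u-1)(\Theta\otimes T(1))$. But $w\mapsto\Phi\otimes w$ identifies $T(1)/(u-1)^mT(1)=T(1)$ with the $u$-coinvariants of $\Theta\otimes T(1)$. This is a contradiction.

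Suppose that $p=3$ and that $Z_3=\Lambda^6W$ occurs. Take $n=6$, and take $f\in K_2$ whose image in $\cV_1$ spans $\Lambda^6W$. Let $f_i$ be the component of $f^*$ of degree $3$ in $(x_i,y_i)$ and degree $1$ in the other pairs. Then $f_1$ is split, and the transposition $(1\,2)$ sends it to $-f_2$ modulo nonsplit invariants. Here $\Theta\cong T(1)$ and $\Theta\otimes T(1)\cong T(0)\oplus T(2)$. So some invariant linear form on the last four tensor factors sends
\[
f_1\mapsto x_1^2y_1y_2+x_1y_1^2x_2,\qquad f_2\mapsto-(x_2^2y_2y_1+x_2y_2^2x_1).
\]
The component of \eqref{obs} of multidegree $(3,3,1,1,1,1)$ then gives
\[
x^2y\otimes\Phi-\Phi\otimes x^2y\in(u-1)(\Theta\otimes\Theta).
\]
The invariant alternating form on $\Theta$ is nonzero on this tensor, because $x^2y$ and $\Phi$ are independent. This is again a contradiction.
\end{proof}

Thus $\dim\pi K_2=s_{(m,m)}-d_{2m}$. This also holds for $p=2$, when both sides are zero. Lemma~\ref{K2low} and \eqref{dimR} give $\dim K_2=\kappa_2$, and Proposition~\ref{three} is proved.

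\section{The $\ell$-elementary divisors for $\ell\ne p$}\label{ell}
We return to arbitrary $q$ and $n\ge2k$, and take coefficients in $\Z_\ell$. Put $m_s=v_s-2v_{s-1}+v_{s-2}$, where $v_{-1}=v_{-2}=0$. This is positive for $0\le s\le k$, since $v_s>qv_{s-1}$.

\begin{theorem}\label{cross}
Over $\Z_\ell$ the matrices $N_r$ are simultaneously similar to block diagonal matrices with $m_s$ copies of an upper triangular block $N_r^{(s)}$, for $0\le s\le k$. The entries of this block are
\[
(N_r^{(s)})_{ij}=q^{i(r+i-j)}\qb{n-k-j+r}{r+i-j}\qb{k-i}{r}\qb{j-s}{i-s}\qquad(s\le i\le j\le k).
\]
Consequently, for integers $c_r$, the $\ell$-elementary divisors of $\sum c_rN_r$ are those of the matrices $\sum c_rN_r^{(s)}$, taken $m_s$ times each.
\end{theorem}

The proof builds an isomorphism one degree at a time, in the spirit of Fiebig's construction of tilting modules \cite{Fi}. Consider free $\Z_\ell$-modules $X_0,\dots,X_k$ of finite rank, with operators $U$ and $D$ of degrees $1$ and $-1$. Suppose that \eqref{DU} holds for $i<k$ and that the divided powers of $U$ and $D$ are integral. Call $X$ \emph{good} if, for each $i$, both maps
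\[
(U^{(r)})_r:\bigoplus_{r\ge1}X_{i-r}\to X_i,\qquad (D^{(r)})_r:X_i\to\bigoplus_{r\ge1}X_{i-r}
\]
have pure image.

\begin{lemma}\label{good}
Two good systems with the same ranks are isomorphic.
\end{lemma}
\begin{proof}
By \eqref{DU} and induction, the eigenvalues of $DU$ in degrees less than $k$ are positive integers. So $\mathbb Q_\ell X_i=\Omega\oplus\Ker D$, where $\Omega=U(\mathbb Q_\ell X_{i-1})$. An isomorphism in degrees less than $i$ extends to $\Omega$, compatibly with $U$ and $D$.

The first purity condition says that $X_i\cap\Omega$ is $P=\sum_{r\geq1}U^{(r)}X_{i-r}$. The second says that the projection of $X_i$ to $\Omega$ is
\[
P'=\{x\in\Omega\mid D^{(r)}x\in X_{i-r}\text{ for all }r\ge1\}.
\]
Both lattices are determined by the lower degrees. The lattice $X_i$ is the fibre product, over $P'/P$, of $P'$ and the projection of $X_i$ to $\Ker D$. Over a local ring, two surjections from free modules of equal rank onto the same module differ by an isomorphism. So the isomorphism extends to degree $i$.
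\end{proof}

\begin{proof}[Proof of Theorem~\ref{cross}]
By James's kernel intersection theorem, the common kernel of the $D^{(r)}$, $r\ge1$, on $M_i/\ell M_i$ has dimension $v_i-v_{i-1}$; see \cite[\S13]{Ja} and \cite{FY}. This and its transpose show that $M_0,\dots,M_k$ is good.

For $0\le s\le k$, let $X^s$ have basis $b_{a,j}$, of degree $a+j\le k$, where $a\ge0$ and $j\ge s$. Put
\[
Ub_{a,j}=[a+1]b_{a+1,j},\qquad Db_{a,j}=[j-s]b_{a,j-1}+q^j[n-2j-a+1]b_{a-1,j},
\]
where symbols outside the range are zero. The identity $[a+1][b]-[a][b+1]=q^a[b-a]$ gives \eqref{DU}. From \eqref{DU}, induction gives the commutation formula, on degree $j$,
\[
D^{(r)}U^{(a)}=\sum_{u}q^{u(j-r+u)}\qb{n-2j-a+r}{u}U^{(a-u)}D^{(r-u)}.
\]
Now $b_{a,j}=U^{(a)}b_{0,j}$ and $D^{(r)}b_{0,j}=\qb{j-s}{r}b_{0,j-r}$, so all divided powers are integral on $X^s$. The images of the $U^{(r)}$ span the $b_{a,j}$ with $a\ge1$. The coefficient of $b_{i-r-s,s}$ in $D^{(r)}b_{i-j,j}$ is $1$ for $j=s+r$ and $0$ for $j>s+r$. So both maps in the definition have the same rank modulo $\ell$ as in characteristic zero, and $X^s$ is good.

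Since $\sum_{s\le i}m_s(i-s+1)=v_i$, Lemma~\ref{good} gives $M\cong\bigoplus_s(X^s)^{m_s}$. Applying the commutation formula to $N_rb_{k-j,j}$, with $i=j-r+u$, gives the stated entries.
\end{proof}

By \eqref{adj}, Theorem~\ref{cross} applies to the adjacency and Laplacian matrices of $\Gamma$, $\Gamma'$ and $\Gamma^c$. For example, the block of $A'$ is bidiagonal, with $(i,i)$ entry $q^i[k-i][n-k-i+1]-[k]$ and $(i,i+1)$ entry $[k-i][i+1-s]$. The block of $J$ is zero unless $s=0$, and then its only nonzero row is the first, with entries $\qb{n-j}{k-j}$. For planes the blocks have orders $4$, $3$, $2$ and $1$. Together with Theorem~\ref{main}, they determine the Smith and critical groups of these graphs over every prime field.

\section{Appendix}
The table evaluates Theorem~\ref{main} for the planes of $\PG(5,p)$. Here $(\kappa_1,\kappa_2,\gamma)$ is $(230,105,34)$ for $p=2$ and $(3655,1659,405)$ for $p=3$. Column $i$ gives the multiplicity of $p^i$ as an elementary divisor.
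{\small
\[
\begin{array}{cc|rrrrrrrrrr}
p&&0&1&2&3&4&5&6&7&8&9\\ \hline
2&A&20&154&170&430&214&190&166&30&20&1\\
2&A^c&224&954&166&30&21&0&0&0&0&0\\
3&A&141&3643&3140&16125&3543&3281&3685&180&141&1\\
3&A^c&4105&25768&3685&180&142&0&0&0&0&0
\end{array}
\]}

\end{document}
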